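\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{exa}{Example}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\newenvironment{proof}{\par\noindent Proof.\ }{\hfill$\Box$\par\medskip}

\title{Invariants of mixed representations of quivers\\
via leading monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

In characteristic zero, traces along closed paths generate the polynomial
invariants of representations of a quiver \cite{pro,lbp}. In positive
characteristic the other coefficients of the characteristic polynomials are
needed as well, and Donkin proved that they suffice \cite{don1,don2}. Zubkov
\cite{zub} extended this to {\it mixed} representations, in which bilinear
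forms occur alongside linear maps. The purpose of this article is to give a
short elementary proof of Zubkov's theorem.

We begin with the definitions. Let $K$ be an infinite field of any
characteristic. Let $Q$ be a finite quiver with vertex set $V$ and arrow set
$A$. An arrow $a$ goes from $o(a)$ to $t(a)$. Some disjoint pairs
$\{u,u^*\}$ of distinct vertices are marked, and the unpaired vertices are
called {\it ordinary}. Each vertex $u$ has a dimension $d_u$, with
$d_{u^*}=d_u$ for a marked pair. We place the space $K^{d_u}$ at an ordinary
vertex $u$, and the space $K^{d_u}$ and its dual at the two vertices of a
marked pair. A {\it mixed representation} assigns to every arrow a linear map
between the spaces at its ends. These representations are acted on by the
group $H$ which has one factor $GL(d_u)$ for every ordinary vertex and one for
every marked pair. Let $J$ be the algebra of polynomial invariants of this
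action. In \cite{zub} it is denoted by $J(Q,{\bf t})$.

The {\it doubled} quiver $Q^{(d)}=(V^{(d)},A^{(d)})$ is built as follows. Give
every ordinary vertex $u$ a new partner $u^*$ of the same dimension, so that
$*$ becomes an involution of $V^{(d)}$ without fixed points. For every $a\in A$
add an arrow $\bar a$ with
$$o(\bar a)=t(a)^*,\qquad t(\bar a)=o(a)^*,$$
and put $\bar{\bar a}=a$. Using dual bases in dual spaces, we may identify $H$
with a subgroup of $G=\prod_{u\in V^{(d)}}GL(d_u)$, namely
$$H=\{(g_u)\in G\mid g_{u^*}=(g_u^{\top})^{-1}\mbox{ for all }u\}.$$
The coordinates of a representation are the entries of generic
$d_{t(a)}\times d_{o(a)}$ matrices $Y(a)=(y^a_{ij})$, $a\in A$, and $H$ acts by
$Y(a)\mapsto g_{t(a)}Y(a)g_{o(a)}^{-1}$. Put $Z(a)=Y(a)$ and
$Z(\bar a)=Y(a)^{\top}$. For a square matrix $X$ define $\sigma_j(X)$ by
$\det(I+sX)=\sum_j\sigma_j(X)s^j$.

\begin{teo}[\cite{zub}, Theorem 1]
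The polynomials $\sigma_j(Z(b_r)\cdots Z(b_1))$, taken over all closed paths
$b_r\ldots b_1$ in $Q^{(d)}$ and all $1\le j\le\max_u d_u$, generate the
$K$-algebra $J$.
\end{teo}

We call these polynomials {\it path invariants}. They do lie in $J$, because
$H$ acts by $Z(b)\mapsto g_{t(b)}Z(b)g_{o(b)}^{-1}$ for every $b\in A^{(d)}$.

\begin{exa}
If no pair is marked, Theorem 1 is Donkin's theorem \cite{don2}. If, moreover,
$Q$ has one vertex, it describes the invariants of several matrices under
simultaneous conjugation \cite{don1}. Neither case is assumed below.
\end{exa}

To a monomial in the variables $y^a_{ij}$ we attach one tableau for each vertex
of $Q^{(d)}$. For the leading monomial of an invariant these tableaux are
semistandard, and have the same shape at $u$ and $u^*$. Conversely, every
monomial with these properties is, up to sign, the leading term of a
coefficient of a certain pfaffian. This pfaffian is a product of characteristic
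polynomials along closed paths. So any invariant can be reduced to zero by
subtracting polynomials in path invariants. The only facts taken for granted
are $\pf^2=\det$ and $\log\det=\tr\log$.

The proof in \cite{zub} uses good filtrations, the Akin--Buchsbaum--Weyman
filtration and Schur--Weyl duality in arbitrary characteristic. It then passes
to large dimensions and, after a computation in symmetric groups, appeals to
Donkin's work on Young superclasses. The later approach of Lopatin and Zubkov
through semi-invariants \cite{lz,lop2} also rests on good filtrations. For
matrices under conjugation there is the self-contained book \cite{dcp}, which
develops the required characteristic-free representation theory from the
straightening law. None of this theory is needed here, and neither is the
characteristic zero case.

The ingredients of our proof have precedents. The closest one is the theorem of
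Heuberger and Kalashnikov \cite{hk} that, over $\mathbb C$, semistandard linked
pairs of rectangular tableaux index a SAGBI basis for the semi-invariants of a
generalized Kronecker quiver. Our tableaux and links are theirs, with arbitrary
shapes allowed, and Propositions 2.1 and 3.1 are an integral counterpart of
their theorem for invariants of mixed representations. The particular linking
in Section 3 is modelled on Zelevinsky's pictures \cite{zel}. Dent and Tange
\cite{dt} used pictures, together with filtrations, to obtain bases of highest
weight vectors on tuples of matrices in any characteristic. Extracting
coefficients from a determinant with auxiliary variables and identifying their
leading monomials is a method used in \cite{htw}. Proposition 2.2 is a
generating function form of Amitsur's formula \cite{am} and of its pfaffian
extension by Lopatin \cite{lop1}. Our contribution is to obtain Theorem 1 from
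direct, characteristic-free proofs of the two statements on leading monomials.
No result of the papers just mentioned is used.

Zubkov also reduces the invariants of {\it supermixed} representations to those
of mixed ones (\cite{zub}, Section 4). That reduction does not depend on how
Theorem 1 is proved, and we do not revisit it.

\section{Preliminaries}

\subsection{Subdivision of arrows}

\begin{lm}
It suffices to prove Theorem 1 when $t(a)\ne t(\bar a)$ for all $a\in A$.
\end{lm}

\begin{proof}
Replace every arrow $a$ by two arrows $a':o(a)\to v_a$ and $a'':v_a\to t(a)$,
where $v_a$ is a new ordinary vertex of dimension $d_{t(a)}$. The new quiver
satisfies the stated condition. If $f\in J$, then substituting $Y(a'')Y(a')$
for each $Y(a)$ gives an invariant of the new quiver. Write it as a polynomial
in path invariants, and put $Y(a'')=I$, $Y(a')=Y(a)$. This recovers $f$. A
closed path in the new doubled quiver, read cyclically, consists of pieces
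$a''a'$ and $\overline{a'}\,\overline{a''}$. Hence its path invariants become
path invariants of $Q$.
\end{proof}

We assume this condition from now on.

\subsection{An order on monomials}

Fix a linear order on $A$, and order the variables $y^a_{ij}$
lexicographically by $(a,i,j)$. For $u\in V^{(d)}$ let $X_u$ be the matrix with
$d_u$ rows formed by writing side by side all $Z(b)$ with $t(b)=u$, in the
order of the underlying arrows of $A$. The $j$-th column of a block $Z(a)$ or
$Z(\bar a)$, $a\in A$, receives the {\it label} $(a,j)$. Labels are compared
lexicographically.

By our assumption $Z(a)$ and $Z(\bar a)$ never occur in the same $X_u$. So the
entries of $X_u$ are distinct variables, and they increase along its rows and
down its columns. The variable $y^a_{ij}$ occurs in exactly two of these
matrices: in row $i$ and column $(a,j)$ of $X_{t(a)}$, and in row $j$ and
column $(a,i)$ of $X_{t(\bar a)}$.

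The action of $H$ extends to $G$ by
$Y(a)\mapsto g_{t(a)}Y(a)g_{t(\bar a)}^{\top}$. The factor of $G$ at $u$ acts
by $X_u\mapsto g_uX_u$ and fixes the variables outside $X_u$.

Give $y^a_{ij}$ the {\it height} $i+j$, and extend the height additively to
monomials. One step down a column of $X_u$ raises the height by one. For
monomials $m\neq m'$ we write $m\succ m'$ if
\begin{enumerate}
\item $m$ has {\it smaller} height than $m'$, or
\item the heights are equal, and the largest variable whose exponents in $m$
and $m'$ differ has the larger exponent in $m$.
\end{enumerate}
This is a linear order. The {\it leading} monomial of a nonzero polynomial is
the greatest monomial occurring in it.

\subsection{Tableaux}

Let $m$ be a monomial and $u\in V^{(d)}$. The tableau $T_u(m)$ is an array of
$d_u$ left-justified rows of boxes, some of which may be empty. To form its
$i$-th row, take the factors of $m$ lying in row $i$ of $X_u$, with
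multiplicities, and write down their column labels in weakly increasing order.
We call $m$ {\it semistandard} if the following conditions hold for every $u$.
\begin{enumerate}
\item[(S1)] For each $i$, the $i$-th rows of $T_u(m)$ and $T_{u^*}(m)$ have the
same length.
\item[(S2)] Every box of $T_u(m)$ outside the first row has directly above it a
box with a strictly smaller label.
\end{enumerate}

\subsection{A lemma on translations}

\begin{lm}
Let $P\in K[z_1,\ldots,z_k]$ be nonzero, homogeneous of degree $q$, and of
degree at most $e_l$ in $z_l$ for each $l$. If
$P(z_1+1,\ldots,z_k+1)=P(z_1,\ldots,z_k)$, then $2q\le e_1+\cdots+e_k$.
\end{lm}

\begin{proof}
The polynomial $R=z_1^{e_1}\cdots z_k^{e_k}P(1/z_1,\ldots,1/z_k)$ has degree
$\sum e_l-q$. Subtracting $1$ from all arguments of $P$, we get in
$K[[z_1,\ldots,z_k]]$
$$R(1+z_1,\ldots,1+z_k)=\prod_l(1+z_l)^{e_l}\cdot
P\Bigl(\frac{-z_1}{1+z_1},\ldots,\frac{-z_k}{1+z_k}\Bigr).$$
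The component of degree $q$ on the right is $(-1)^qP\ne0$. Hence
$q\le\sum e_l-q$.
\end{proof}

\section{Auxiliary computations}

\subsection{Leading monomials of invariants}

\begin{pr}
The leading monomial $m$ of a nonzero $f\in J$ is semistandard.
\end{pr}

\begin{proof}
For each $s\in K\setminus\{0\}$ some element of $H$ multiplies row $i$ of $X_u$
by $s$ and row $i$ of $X_{u^*}$ by $s^{-1}$. Since $K$ is infinite, every
monomial of $f$ satisfies (S1).

Fix $u$ and $i<d_u$. Let $\alpha_s\in G$ be the matrix $I+sE_{i+1,i}$ in the
factor at $u$, and let $\beta_s\in G$ be $I+sE_{i,i+1}$ in the factor at $u^*$.
Here the $E_{ij}$ are matrix units. Since $\alpha_s\beta_s^{-1}\in H$, we have
$$f(\alpha_sY)=f(\beta_sY).$$
Regard this as a polynomial identity in $s$ and $Y$, and give $s$ height one.
Let $f_0$ be the component of $f$ of least height. It contains $m$. The
substitution $\alpha_s$ preserves heights, whereas $\beta_s$ changes a monomial
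only by adding terms of greater height. Comparing the components of least
height, we obtain
$$f_0(\alpha_sY)=f_0(Y).$$
Thus, if $x_1,\ldots,x_n$ and $z_1,\ldots,z_n$ are rows $i$ and $i+1$ of $X_u$,
then $f_0$ is fixed by the simultaneous substitution $z_l\mapsto z_l+sx_l$.

Write $m=m'\prod_l x_l^{p_l}z_l^{q_l}$, where $m'$ involves neither row.
Condition (S2) for these two rows amounts to
\begin{equation}\label{ballot}
q_1+\cdots+q_k\le p_1+\cdots+p_{k-1},\qquad 1\le k\le n.
\end{equation}
Collect the terms of $f_0$ whose monomials have the form
$m'\prod_l x_l^{p'_l}z_l^{q'_l}$ with $p'_l+q'_l=p_l+q_l$ for all $l$. Their
sum is again fixed by the substitution. Divide it by $m'$ and put all $x_l=1$.
No terms are merged, and we get a polynomial $P_n(z_1,\ldots,z_n)$ which is
unchanged when $1$ is added to all its arguments. It is homogeneous, since all
terms of $f_0$ have the same height. The entries of $X_u$ increase along rows
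and down columns, so $z_1^{q_1}\cdots z_n^{q_n}$ is the greatest monomial of
$P_n$ for the lexicographic order with $z_n>\cdots>z_1$.

For $k=n,\ldots,2$ let $P_{k-1}$ be the coefficient of the highest power of
$z_k$ in $P_k$. Taking this coefficient preserves homogeneity and invariance
under adding $1$ to all arguments. The polynomial $P_k$ has total degree
$q_1+\cdots+q_k$, degree $q_k$ in $z_k$, and degree at most $p_l+q_l$ in $z_l$
for $l<k$. Lemma 1.2 gives
$$2(q_1+\cdots+q_k)\le q_k+\sum_{l<k}(p_l+q_l),$$
which is (\ref{ballot}).
\end{proof}

\subsection{Matchings and a pfaffian}

In this subsection we work over $\mathbb Z$. Fix $L\ge1$ and take new variables
$\xi^a_{kl}$, where $a\in A$ and $1\le k,l\le L$. A {\it box} is a triple
$(u,i,k)$ with $u\in V^{(d)}$, $1\le i\le d_u$ and $1\le k\le L$. We picture it
in row $i$ and column $k$ of a rectangle attached to $u$. A {\it link} is a
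tuple $e=(a;i,j;k,l)$, $a\in A$, such that $(t(a),i,k)$ and $(t(\bar a),j,l)$
are boxes. We say that $e$ joins, or covers, these two boxes, and we put
$$y(e)=y^a_{ij},\qquad \xi(e)=\xi^a_{kl}.$$
So $y(e)$ records the rows of the two boxes and $\xi(e)$ records their columns.
A {\it matching} is a set $M$ of links which covers no box twice, and which
covers $(u,i,k)$ if and only if it covers $(u^*,i,k)$. Put
$y(M)=\prod_{e\in M}y(e)$ and $\xi(M)=\prod_{e\in M}\xi(e)$.

\begin{pr}
For a suitable choice of signs in the sum over all matchings
\begin{equation}\label{F}
F=\sum_M\pm\, y(M)\,\xi(M),
\end{equation}
the coefficient in $F$ of every monomial in the $\xi^a_{kl}$ is an integer
polynomial in path invariants.
\end{pr}

\begin{proof}
Put $\xi^{\bar a}_{lk}=-\xi^a_{kl}$, and choose signs $\varepsilon_u$ with
$\varepsilon_{u^*}=-\varepsilon_u$. We define two skew-symmetric matrices $B$
and $C$ whose rows and columns are indexed by boxes. The entry of $B$ at
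$((u,i,k),(v,j,l))$ is
$$\sum_{b\in A^{(d)}:\ t(b)=u,\ t(\bar b)=v}\xi^b_{kl}\,Z(b)_{ij}.$$
It has one term $\pm y(e)\xi(e)$ for each link $e$ joining these boxes. The
matrix $C$ has the entries $\varepsilon_u$ at $((u^*,i,k),(u,i,k))$ and zeros
elsewhere. Then $C^2=-I$ and $\pf C=\pm1$. Set
$$F=\pf(C+B)/\pf C.$$
A term in the expansion of $\pf(C+B)$ is obtained by splitting the boxes into
pairs and choosing for each pair either a link or a nonzero entry of $C$. The
chosen links form a matching, and every matching arises exactly once. So $F$
has the form (\ref{F}).

Let $\Gamma$ be the quiver with vertices $(u,k)$ and arrows
$$\gamma=(b,k,l):(o(b),l)\longrightarrow(t(b),k),
\qquad b\in A^{(d)},\quad 1\le k,l\le L.$$
Put $Z(\gamma)=Z(b)$ and $w(\gamma)=\varepsilon_{o(b)}\xi^b_{kl}$, and extend
$Z$ and $w$ multiplicatively to paths. The block of $BC$ at $((u,k),(v,l))$ is
the sum of $w(\gamma)Z(\gamma)$ over the arrows $\gamma$ from $(v,l)$ to
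$(u,k)$. Therefore $\tr((BC)^r)$ is the sum of $w(\pi)\tr Z(\pi)$ over the
closed paths $\pi$ of length $r$ in $\Gamma$.

Call a closed path {\it primitive} if it is not a proper power. Every closed
path is a power of a unique primitive one, and a primitive path of length $r$
has $r$ distinct rotations. Let $[\pi]$ run over the rotation classes of
primitive closed paths. In $\mathbb Q[y][[\xi]]$ we get
$$\sum_{r\ge1}\frac{\tr((BC)^r)}{r}=
\sum_{[\pi]}\sum_{n\ge1}\frac{\tr((w(\pi)Z(\pi))^n)}{n}.$$
Changing signs and exponentiating, we find
\begin{equation}\label{prod}
F^2=\det((C+B)C^{-1})=\det(I-BC)=\prod_{[\pi]}\det(I-w(\pi)Z(\pi)).
\end{equation}

It remains to take a square root. For $\gamma=(b,k,l)$ put
$\bar\gamma=(\bar b,l,k)$, and for a closed path $\pi=\gamma_r\ldots\gamma_1$
put $\bar\pi=\bar\gamma_1\ldots\bar\gamma_r$. Then $Z(\bar\pi)=Z(\pi)^{\top}$.
Also $w(\bar\gamma)=\varepsilon_{t(b)}\xi^b_{kl}$, and so $w(\bar\pi)=w(\pi)$
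because $\pi$ is closed. Thus $[\pi]$ and $[\bar\pi]$ give equal factors in
(\ref{prod}).

These two classes are always different. Otherwise there is an integer $c$ with
$\bar\gamma_n=\gamma_{c-n}$ for all $n$, the indices being read modulo $r$. If
$c=2n$, then $\bar\gamma_n=\gamma_n$, which is impossible. If $c=2n+1$, then
$\bar\gamma_n$ follows $\gamma_n=(b,k,l)$ in $\pi$. This gives
$t(b)=o(\bar b)=t(b)^*$, which is impossible too.

Hence $F$ is the product of the polynomials
$$\det(I-w(\pi)Z(\pi))=\sum_j(-w(\pi))^j\sigma_j(Z(\pi)),$$
one for each pair $\{[\pi],[\bar\pi]\}$. Indeed, $F$ and this product lie in
the domain $\mathbb Z[y][[\xi]]$, have the same square, and have constant term
$1$. Each $\pi$ projects to a closed path in $Q^{(d)}$, and only finitely many
factors contribute to a given monomial in the $\xi^a_{kl}$. The proposition
follows.
\end{proof}

\section{Proof of Theorem 1}

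We attach a matching $M_0$ to a semistandard monomial $m$ and show that the
coefficient of $\xi(M_0)$ in $F$ has leading term $\pm m$. The theorem then
follows from Proposition 2.1 by induction on the leading monomial.

\subsection{The matching of a semistandard monomial}

Fix a semistandard monomial $m$ and take $L>\deg m$. Write $T_u=T_u(m)$.
Identify the box in row $i$ and column $k$ of $T_u$ with $(u,i,k)$, and denote
its label by $T_u(i,k)$.

Consider a variable $y^a_{ij}$, and let $u=t(a)$, $v=t(\bar a)$. The boxes
labelled $(a,j)$ in row $i$ of $T_u$ are consecutive, and so are the boxes
labelled $(a,i)$ in row $j$ of $T_v$. Call these two sets the {\it segments} of
$y^a_{ij}$. The length of each is the exponent of $y^a_{ij}$ in $m$. Join the
two segments by links $(a;i,j;k,l)$ {\it in reverse order}: the first box of
one to the last box of the other, and so on. Equivalently, join those boxes of
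the two segments whose column numbers satisfy $k+l=\kappa^a_{ij}$, where
$$\kappa^a_{ij}=1+\#\{k\mid T_u(i,k)\le(a,j)\}+\#\{l\mid T_v(j,l)<(a,i)\}.$$
This number is defined even if the segments are empty. Let $i,j\geq2$. By (S2),
above a label $\le(a,j)$ there stands a label $\le(a,j-1)$, and above a label
$<(a,i)$ there stands a label $<(a,i-1)$. Hence
\begin{equation}\label{kappa}
\kappa^a_{i-1,j-1}\ge\kappa^a_{ij}.
\end{equation}

Let $M_0$ be the set of the links obtained in this way from all the variables.
It covers every box of every $T_u$ once, and no other box. By (S1) it is a
matching, and $y(M_0)=m$.

\begin{lm}
If $M$ is a matching with $\xi(M)=\xi(M_0)$ and $y(M)\succeq m$, then $M=M_0$.
\end{lm}

\begin{proof}
Since $\xi(M)=\xi(M_0)$, the two matchings cover equally many boxes in each
column of each rectangle. By (S2), $M_0$ covers the topmost ones. The height of
$y(M)$ is the sum of the row numbers of the boxes covered by $M$, and it does
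not exceed the height of $m$. So the heights are equal, and $M$ covers the same
boxes as $M_0$.

For a variable $x$ put $M[x]=\{e\in M\mid y(e)=x\}$, and define $M_0[x]$
likewise. Suppose that $M\ne M_0$. Let $x=y^a_{ij}$ be the largest variable
with $M[x]\ne M_0[x]$, and put $u=t(a)$, $v=t(\bar a)$. From $y(M)\succeq m$ we
get
\begin{equation}\label{count}
|M[x]|\ge|M_0[x]|.
\end{equation}
Delete from $M$ and $M_0$ the links $e$ with $y(e)>x$, which they have in
common. The remaining sets $M'$ and $M'_0$ still cover the same boxes and have
the same monomial in the variables $\xi$.

Take any link $e=(a;i,j;k,l)$ of $M[x]$. Its two boxes are also covered by
links of $M'_0$, whose variables are at most $x$. Since the rows of $X_u$ and
$X_v$ increase,
$$T_u(i,k)\le(a,j),\qquad T_v(j,l)\le(a,i).$$
Further, $M'_0$ contains a link $e'$ with $\xi(e')=\xi(e)$, say
$e'=(a;i',j';k,l)$. We have $i'\le i$ because $y(e')\le x$, and
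$$T_u(i',k)=(a,j'),\qquad T_v(j',l)=(a,i').$$
The labels in column $k$ of $T_u$ increase strictly from row $i'$ to row $i$,
and they lie between $(a,j')$ and $(a,j)$. Therefore $j-j'\ge i-i'\ge0$. The
same argument in column $l$ of $T_v$ now gives $i-i'\ge j-j'$. So
$i-i'=j-j'$, and this forces $T_u(i,k)=(a,j)$ and $T_v(j,l)=(a,i)$. In other
words, $e$ joins the two segments of $x$. Moreover, since $e'\in M_0$, repeated
use of (\ref{kappa}) gives
\begin{equation}\label{sum}
k+l=\kappa^a_{i'j'}\ge\kappa^a_{ij}.
\end{equation}

By (\ref{count}), the links of $M[x]$ must cover both segments of $x$
completely. Hence the sum of the numbers $k+l$ over $M[x]$ equals their sum
over $M_0[x]$, where each of them is $\kappa^a_{ij}$. Thus (\ref{sum}) is an
equality for every link of $M[x]$. This means that $M[x]=M_0[x]$, contrary to
the choice of $x$.
\end{proof}

\begin{pr}
For every semistandard monomial $m$ there is an integer polynomial $F_m$ in
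path invariants which is homogeneous in the $y^a_{ij}$ and has leading term
$\pm m$.
\end{pr}

\begin{proof}
Let $F_m$ be the coefficient of $\xi(M_0)$ in $F$. By Proposition 2.2 it is an
integer polynomial in path invariants. By (\ref{F}) it is the sum of
$\pm y(M)$ over the matchings $M$ with $\xi(M)=\xi(M_0)$. All of these have
$\deg m$ links. The matching $M_0$ contributes $\pm m$, and by Lemma 3.1 the
others contribute monomials $\prec m$.
\end{proof}

\begin{ex}
Let $Q$ be one loop at an ordinary vertex of dimension at least $2$, and omit
the arrow from the notation. For $m=y_{11}^2y_{22}$ both tableaux have first
row $1,1$ and second row $2$. Then $\xi(M_0)=\xi_{12}\xi_{21}\xi_{11}$ and
$$\pm F_m=\tr(Y)\tr(Y^2)-\tr(Y^3)=y_{11}^2y_{22}-y_{11}y_{12}y_{21}+\cdots,$$
where the omitted terms have greater height.
\end{ex}

\subsection{End of the proof}

The algebra $J$ is graded by degree. Let $f\in J$ be nonzero and homogeneous,
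with leading term $cm$, $c\in K$. By Proposition 2.1 the monomial $m$ is
semistandard. By Proposition 3.1, one of the invariants $f\pm cF_m$ is either
zero, or homogeneous of the same degree with a leading monomial $\prec m$.
There are finitely many monomials of each degree, so repeating this step leads
to zero. Hence $f$ is a linear combination of the $F_m$, and therefore a
polynomial in path invariants. Together with Lemma 1.1 this proves Theorem 1.
\hfill$\Box$

\begin{rem}
The $F_m$ have distinct leading monomials. So for a quiver satisfying the
condition of Lemma 1.1, and in particular for any quiver without marked pairs,
they form a basis of $J$ in every characteristic.
\end{rem}

\begin{rem}
We used that $K$ is an infinite field only to regard $s$ as an indeterminate in
Proposition 2.1. The same proof gives Theorem 1 over $\mathbb Z$, or over any
commutative ring $K$, if invariance is understood with respect to the points of
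$H$ in all commutative $K$-algebras.
\end{rem}

\end{document}
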